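\documentclass[a4paper]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ppp}{\partial}
\newcommand{\www}{\widetilde}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}

\title{\textbf{A short proof of uniqueness in inverse boundary value problems
for multi-term fractional diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Imanuvilov and Yamamoto showed that a Dirichlet-to-Neumann map on a finite
time interval determines the number of terms, the orders and the coefficients
of a multi-term time-fractional diffusion equation. We give a short proof that
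does not use analyticity in time. It also covers non-analytic inputs and
bounded coefficients, with a sign condition on the leading coefficient only.
\end{abstract}

\textbf{Keywords:} multi-term fractional diffusion, Dirichlet-to-Neumann map,
uniqueness, finite Laplace transform, Poisson--Jensen inequality.

\section{Introduction}

Throughout, $\Omega\subset\mathbb{R}^d$, $d\ge 2$, is a bounded domain of class
$C^2$, $\ppp_\nu$ is the outer normal derivative on $\ppp\Omega$, and
$0<T<\infty$. We study the problem
\begin{equation}\label{ibvp}
\left\{
\begin{array}{ll}
\sum_{j=1}^{\ell}p_j(x)\ppp_t^{\alpha_j}u=\Delta u+p(x)u
 &\mbox{in }\Omega\times(0,T),\\[2pt]
u(\cdot,0)=0 &\mbox{in }\Omega,\\[2pt]
u=\lambda(t)g(x) &\mbox{on }\ppp\Omega\times(0,T),
\end{array}\right.
\end{equation}
with orders $1>\alpha_1>\cdots>\alpha_\ell>0$. Here
$\ppp_t^\alpha=J^{1-\alpha}\ppp_t$ is the Caputo derivative, and
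$$
J^\mu f(t)=\frac{1}{\Gamma(\mu)}\int_0^t(t-\tau)^{\mu-1}f(\tau)\,d\tau,
\qquad \mu>0.
$$
Such equations model anomalous diffusion in heterogeneous media
(see Metzler and Klafter \cite{MK} and Podlubny \cite{Po}).

By a \emph{solution} of (\ref{ibvp}) we mean a function
$u\in L^2(0,T;H^2(\Omega))$ with boundary value $\lambda g$ that satisfies the
equation integrated once in time:
\begin{equation}\label{weak}
\cP u:=\sum_{j=1}^{\ell}p_jJ^{1-\alpha_j}u-J^1(\Delta u+pu)=0
\quad\mbox{a.e. on }(0,T).
\end{equation}
If $u\in H^1(0,T;H^2(\Omega))$ and $u(0)=0$, then (\ref{weak}) is equivalent to
the first line of (\ref{ibvp}). Section 2 shows that there is exactly one
solution and that it has this regularity. Being a strong solution, it satisfies
the Duhamel equation by which mild solutions are introduced in \cite{LIY}. The
map below is therefore the one studied there.

\medskip\noindent
{\bf Inverse problem.} Fix the time profile $\lambda$ and write
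$\vec\alpha=(\alpha_1,\dots,\alpha_\ell)$. Recover $\ell$, $\vec\alpha$,
$p_1,\dots,p_\ell$ and $p$ from the Dirichlet-to-Neumann map
$$
\Lambda(\ell,\vec\alpha,p_j,p):\ H^{\frac32}(\ppp\Omega)\ni g\longmapsto
\ppp_\nu u\in L^2(0,T;H^{\frac12}(\ppp\Omega)).
$$

The admissible set $\cV$ consists of all $(\ell,\vec\alpha,p_j,p)$ with
$\ell\in\mathbb{N}$, with orders as above, and with real coefficients such that
$$
p_1,\dots,p_\ell,p\in L^\infty(\Omega),\qquad
\operatorname*{ess\,inf}_{\Omega}p_1>0,\qquad
p_j\not\equiv0\quad(2\le j\le\ell).
$$
On the time profile we assume only that
\begin{equation}\label{lam}
\lambda\in H^2(0,T),\qquad \lambda(0)=\lambda'(0)=0,\qquad
\lambda\not\equiv0\ \mbox{ on }(0,T).
\end{equation}

\begin{thm}[Uniqueness]\label{main}
Assume (\ref{lam}). If $(\ell,\vec\alpha,p_j,p)$ and $(m,\vec\beta,q_j,q)$
belong to $\cV$ and
\begin{equation}\label{DN}
\Lambda(\ell,\vec\alpha,p_j,p)g=\Lambda(m,\vec\beta,q_j,q)g
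\quad\mbox{for all }g\in H^{\frac32}(\ppp\Omega),
\end{equation}
then $\ell=m$, $\vec\alpha=\vec\beta$, $p=q$, and $p_j=q_j$ for every $j$.
\end{thm}

This contains Theorem 1.1 of Li, Imanuvilov and Yamamoto \cite{LIY}. There the
coefficients are also required to lie in $C^\infty(\overline\Omega)$, with
$p_j\ge0$ and $p\le0$. The profile $\lambda\not\equiv0$ is required to be
analytic in a sector around $(0,\infty)$, with $\lambda(0)=\lambda'(0)=0$ and
$|\lambda^{(k)}(t)|\le C_0e^{C_0t}$ for $k\le2$. Such a profile cannot vanish
on $(0,T)$, so it satisfies (\ref{lam}). The restriction $d\ge2$ is implicit in
\cite{LIY} and cannot be dropped (Remark \ref{dim1}).

The same argument yields the partial data result of \cite{LIY} in the plane.

\begin{cor}\label{cor}
Let $d=2$, let $\ppp\Omega$ be smooth, and let $S\subset\ppp\Omega$ be nonempty
and relatively open. Suppose that all the coefficients lie in
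$W^{1,\gamma}(\Omega)$ for some $\gamma>2$. Then Theorem \ref{main} remains
true if (\ref{DN}) is assumed only on $S\times(0,T)$ and only for $g$ supported
in $S$.
\end{cor}

The reduction to an elliptic inverse problem by the Laplace transform is taken
from \cite{LIY}. Its difficulty is that the transform involves all $t>0$, while
the data stop at $T$. In \cite{LIY} the data are continued by proving that $u$
is analytic in $t$. This is done by a long iteration with Mittag-Leffler
operators (see also Li, Huang and Yamamoto \cite{LHY}), and a maximum principle
then controls the growth of $u$. For one derivative of $x$-dependent order and
$\lambda=t^k$, Kian, Soccorsi and Yamamoto \cite{KSY} obtain analyticity more
economically, from a resolvent estimate and a contour integral. For $d=1$ and
one derivative, Rundell and Yamamoto \cite{RY} allow any nonzero input by
combining the analyticity of a kernel with Titchmarsh's convolution theorem.

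We do not continue the data, and we need no kernel, contour integral or
convolution theorem. We cut the Laplace transform off at $T$. The exponentially
small error that results is removed by Lemma \ref{key}, because the elliptic
problem is solvable in a sector wider than a half-plane.

The individual tools are known. The use of such a sector and the construction
of solutions by Laplace inversion appear in \cite{KSY}. Finite Laplace
transforms are familiar from Ikehata's enclosure method \cite{Ik} and from
Lyubich's uniqueness theorem (see \cite[Section 4.1]{Pa}). Lemma \ref{key}
rests on Nevanlinna's growth estimate for a quotient of bounded holomorphic
functions, and is akin to the function-theoretic proofs of Titchmarsh's theorem
(see \cite{Ko} for this circle of ideas). What we contribute is their
combination. Apart from textbook facts, we quote only the elliptic uniqueness
theorem, on which \cite{LIY} also relies.

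Section 2 solves (\ref{ibvp}) and estimates the finite Laplace transform of the
solution. Section 3 proves Lemma \ref{key}, Theorem \ref{main} and Corollary
\ref{cor}.

\section{Forward problem}

Let $(\ell,\vec\alpha,p_j,p)\in\cV$. Choose $\kappa\in(1,2)$ with
$\kappa\alpha_1<1$. For $a>0$ put, with principal branches,
$$
\Sigma:=\{a+z^\kappa;\ \re z>0\},\qquad
V_s(x):=\sum_{j=1}^{\ell}p_j(x)s^{\alpha_j}-p(x).
$$
Thus $\Sigma$ is an open sector with vertex $a$ and opening $\kappa\pi>\pi$,
and it contains the half-plane $\re s>a$. On $\Sigma$ we have
$|s|\ge a\sin\frac{\kappa\pi}{2}$ and $|\arg s|<\frac{\kappa\pi}{2}$, whence
$\re s^{\alpha_1}\ge|s|^{\alpha_1}\cos\frac{\kappa\alpha_1\pi}{2}$ with a
positive cosine. For every sufficiently large $a$, the term $p_1s^{\alpha_1}$
therefore dominates the others, and
\begin{equation}\label{coer}
|s|\ge1,\qquad c|s|^{\alpha_1}\le\re V_s\le|V_s|\le C|s|^{\alpha_1}
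\quad\mbox{a.e. in }\Omega,\qquad s\in\Sigma.
\end{equation}
We fix such an $a$. The letters $c,C$ denote positive constants independent of
$s$.

\begin{lem}\label{ell}
For $s\in\Sigma$, $f\in L^2(\Omega)$ and $g\in H^{\frac32}(\ppp\Omega)$, there
is a unique $v\in H^2(\Omega)$ with $(V_s-\Delta)v=f$ and $v|_{\ppp\Omega}=g$.
It depends holomorphically on $s$, and
$$
\|v\|_{H^2(\Omega)}\le C\big(\|f\|_{L^2(\Omega)}
+|s|\,\|g\|_{H^{3/2}(\ppp\Omega)}\big)
$$
with $C$ independent of $s$, $f$ and $g$.
\end{lem}

\begin{proof}
First let $g=0$. By (\ref{coer}) and the Lax--Milgram theorem there is a unique
solution $v\in H_0^1(\Omega)$, and
$c|s|^{\alpha_1}\|v\|_{L^2}^2\le\re\int_\Omega f\overline v\,dx$. Hence
$\|V_sv\|_{L^2}\le C\|f\|_{L^2}$. Since $\Delta v=V_sv-f$, the $H^2$-regularity
of the Dirichlet Laplacian gives the estimate. For general $g$, subtract an
extension of $g$ whose $H^2$-norm is at most $C\|g\|_{H^{3/2}}$, and use
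$|V_s|\le C|s|$. Finally, the isomorphism
$v\mapsto((V_s-\Delta)v,v|_{\ppp\Omega})$ is holomorphic in $s$ in the operator
norm, and hence so is its inverse.
\end{proof}

For fixed $g$, let $v_s$ be the solution with $f=0$, so that
\begin{equation}\label{vs}
(V_s-\Delta)v_s=0,\qquad v_s|_{\ppp\Omega}=g,\qquad
\|v_s\|_{H^2(\Omega)}\le C|s|,\qquad s\in\Sigma.
\end{equation}
For scalar or Hilbert space valued $f$ we use the two transforms
$$
Lf(s):=\int_0^\infty e^{-st}f(t)\,dt,\qquad
\cE f(s):=\int_0^Te^{s(T-t)}f(t)\,dt.
$$
If $f$ is integrable on $(0,T)$, then $\cE f$ is entire and bounded on
$\re s\le a$, and it tends to $0$ as $s\to-\infty$. Since $L$ is injective, it
follows that
\begin{equation}\label{poly}
\cE f\mbox{ is a polynomial only if }f=0\mbox{ a.e. on }(0,T).
\end{equation}

\begin{thm}\label{fwd}
Assume (\ref{lam}) and let $g\in H^{\frac32}(\ppp\Omega)$. Then (\ref{ibvp})
has exactly one solution $u$. It satisfies $u\in H^1(0,T;H^2(\Omega))$,
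$u(0)=0$, and
\begin{equation}\label{est}
\|\cE u(s)-\cE\lambda(s)\,v_s\|_{H^2(\Omega)}\le C|s|,\qquad \re s>a.
\end{equation}
\end{thm}

\begin{proof}
The expression $\cP u$ also makes sense for functions on $(0,\infty)$. If
$e^{-at}u\in L^r(0,\infty;H^2(\Omega))$ with $r=1$ or $2$, then
$e^{-at}\cP u\in L^r(0,\infty;L^2(\Omega))$ by Young's inequality. From
$L(J^\mu u)=s^{-\mu}Lu$ we then get
\begin{equation}\label{id}
(V_s-\Delta)Lu(s)=s\,L(\cP u)(s),\qquad\re s>a.
\end{equation}

\emph{The estimate.} Let $u$ be any solution, and extend it by zero for $t>T$.
Then $\cE u=e^{sT}Lu$, and $\cP u$ vanishes on $(0,T)$. So (\ref{id}), with
$r=1$, reads
$$
(V_s-\Delta)\cE u(s)=s\int_T^\infty e^{-s(t-T)}\cP u(t)\,dt.
$$
For $\re s>a$ the integral is bounded in $L^2(\Omega)$ by
$\int_T^\infty e^{-a(t-T)}\|\cP u(t)\|_{L^2}\,dt<\infty$. The function
$\cE u(s)-\cE\lambda(s)v_s$ solves the same elliptic equation and vanishes on
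$\ppp\Omega$. Lemma \ref{ell} gives (\ref{est}).

\emph{Uniqueness.} The difference $u$ of two solutions is a solution with
$g=0$. By (\ref{est}), the entire function $\cE u$ is $O(1+|s|)$ on $\re s>a$,
and hence on $\mathbb{C}$. By Liouville's theorem it is a polynomial, and $u=0$
by (\ref{poly}).

\emph{Existence.} Extend $\lambda$ to an element of $H^2(0,\infty)$ that
vanishes for large $t$. The function $W(s):=sL\lambda(s)v_s$ is holomorphic in
$\re s>a$. By (\ref{vs}) and $\lambda(0)=\lambda'(0)=0$,
$$
\|W(s)\|_{H^2(\Omega)}\le C|s^2L\lambda(s)|=C|L(\lambda'')(s)|.
$$
Plancherel's theorem gives
$\sup_{\sigma>a}\int_{\mathbb{R}}\|W(\sigma+i\tau)\|_{H^2}^2\,d\tau<\infty$.
By the Paley--Wiener theorem in Hilbert space \cite[Theorem 1.8.3]{ABHN}, this
means that $W=Lw$ for some $w$ with $e^{-at}w\in L^2(0,\infty;H^2(\Omega))$.
Then $u:=J^1w$ has the stated regularity, and $Lu(s)=L\lambda(s)v_s$. By
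(\ref{vs}), (\ref{id}) and the injectivity of $L$, we have $\cP u=0$ and
$u|_{\ppp\Omega}=\lambda g$.
\end{proof}

\section{Uniqueness for the inverse boundary value problem}

The following lemma takes the place of analyticity in time.

\begin{lem}\label{key}
Let $E=\cE\lambda$, where $\lambda\in L^1(0,T)$ is not zero, and let $D$ be
holomorphic in $\Sigma$. If
$$
|D(s)|\le C|s|\quad\mbox{for }s\in\Sigma,\qquad
|E(s)D(s)|\le C|s|\quad\mbox{for }\re s>a,
$$
then $D\equiv0$.
\end{lem}

\begin{proof}
Since $E$ is bounded on $\re s\le a$, the second bound holds on all of
$\Sigma$. Thus, for a large constant $M$, the function $G(s):=D(s)/(Ms)$
satisfies $|G|\le1$ and $|EG|\le1$ on $\Sigma$.

Suppose that $D\not\equiv0$, and choose $b>0$ with $G(a+b^\kappa)\ne0$. The
relations
$$
s=a+z^\kappa,\qquad \zeta=\frac{z-b}{z+b}
$$
define a conformal map $\zeta\mapsto s(\zeta)$ of the unit disc onto $\Sigma$.
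Put $h(\zeta):=-\log|G(s(\zeta))|$. Then $h\ge0$, $h(0)<\infty$ and
$\log|E(s(\zeta))|\le h(\zeta)$. For $|\zeta|<r<1$, apply the Poisson--Jensen
inequality first to $E$ at $\zeta$ and then to $G$ at $0$:
\begin{align*}
\log|E(s(\zeta))|
&\le\frac{1}{2\pi}\int_0^{2\pi}
\frac{r^2-|\zeta|^2}{|re^{i\theta}-\zeta|^2}\,h(re^{i\theta})\,d\theta\\
&\le\frac{r+|\zeta|}{r-|\zeta|}\cdot
\frac{1}{2\pi}\int_0^{2\pi}h(re^{i\theta})\,d\theta
\le\frac{r+|\zeta|}{r-|\zeta|}\,h(0).
\end{align*}
Letting $r\to1$, we obtain
$$
\log|E(s)|\le\frac{4h(0)}{1-|\zeta|^2}=h(0)\,\frac{|z+b|^2}{b\re z}.
$$
If $\re s>a$, then $|\arg z|<\frac{\pi}{2\kappa}$. Hence
$\re z\ge|z|\cos\frac{\pi}{2\kappa}$, and this cosine is positive because
$\kappa>1$. Therefore
$$
\log|E(s)|\le C|z|=C|s-a|^{1/\kappa},\qquad \re s>a,\quad |s-a|\ge1.
$$
So $E$ has order less than $1$ in the half-plane $\re s\ge a$, and it is
bounded on the boundary line. By the Phragm\'en--Lindel\"of theorem
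\cite[\S5.61]{Ti} it is bounded in this half-plane. Thus $E$ is bounded on
$\mathbb{C}$, and hence constant. This contradicts (\ref{poly}).
\end{proof}

We next state the elliptic result. For $0\le V\in L^\infty(\Omega)$, let
$N_V:H^{\frac12}(\ppp\Omega)\to H^{-\frac12}(\ppp\Omega)$ be the bounded
operator that sends $g$ to $\ppp_\nu v$, where $v\in H^1(\Omega)$ solves
$(V-\Delta)v=0$ and $v|_{\ppp\Omega}=g$.

\begin{thmA}
Let $V,\www V\in L^\infty(\Omega)$ be nonnegative. Each of the following
conditions implies $V=\www V$.
\begin{enumerate}
\item[(i)] $N_V=N_{\www V}$.
\item[(ii)] $d=2$, $\ppp\Omega$ is smooth, $V,\www V\in W^{1,\gamma}(\Omega)$
with $\gamma>2$, and there is a nonempty relatively open $S'\subset\ppp\Omega$
such that $N_Vg=N_{\www V}g$ on $S'$ for all $g$ that vanish outside
$\overline{S'}$.
\end{enumerate}
\end{thmA}

For $d\ge3$, part (i) is the theorem of Sylvester and Uhlmann \cite{SU}; see
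\cite{NSU,Na} for bounded potentials and $C^{1,1}$ domains. For $d=2$ it is due
to Bukhgeim \cite{Bu}, and the form stated here is contained in
\cite[Theorem 2.1]{BTW}. Part (ii) is Theorem 1 of Imanuvilov and Yamamoto
\cite{IY}.

\begin{proof}[Proof of Theorem \ref{main}]
A tilde marks the objects that belong to $(m,\vec\beta,q_j,q)$. Choose $\kappa$
and $a$ so that Section 2 applies to both sets of parameters. Fix
$g\in H^{\frac32}(\ppp\Omega)$ and $\psi\in C(\ppp\Omega)$, and put
$$
D(s):=\int_{\ppp\Omega}\psi\,\ppp_\nu(v_s-\www v_s)\,d\sigma,
\qquad s\in\Sigma.
$$
The map $\ppp_\nu:H^2(\Omega)\to L^2(\ppp\Omega)$ is bounded. By Lemma
\ref{ell}, $D$ is therefore holomorphic and $|D(s)|\le C|s|$. The hypothesis
(\ref{DN}) gives $\ppp_\nu\cE u(s)=\ppp_\nu\cE\www u(s)$, so that
$$
\cE\lambda(s)D(s)=\int_{\ppp\Omega}\psi\,\ppp_\nu
\Big[\big(\cE\lambda(s)v_s-\cE u(s)\big)
-\big(\cE\lambda(s)\www v_s-\cE\www u(s)\big)\Big]d\sigma.
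$$
By (\ref{est}), the right-hand side is $O(|s|)$ for $\re s>a$. Lemma \ref{key}
now yields $D\equiv0$.

For real $s>a$ the potentials $V_s$ and $\www V_s$ are positive by
(\ref{coer}). Since $\psi$ and $g$ were arbitrary, $N_{V_s}$ and
$N_{\www V_s}$ agree on $H^{\frac32}(\ppp\Omega)$. By density they agree on
$H^{\frac12}(\ppp\Omega)$. Theorem A(i) gives
$$
\sum_{j=1}^{\ell}s^{\alpha_j}p_j-p=\sum_{j=1}^{m}s^{\beta_j}q_j-q
\quad\mbox{in }L^\infty(\Omega),\qquad s>a.
$$
Distinct powers of $s$ are linearly independent on $(a,\infty)$, so each power
has the same coefficient on both sides. In particular $p=q$. None of the $p_j$
and $q_j$ is zero, so the same positive powers occur on both sides. Hence
$\ell=m$, $\vec\alpha=\vec\beta$ and $p_j=q_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Repeat the argument with $g$ and $\psi$ supported in $S$. For real $s>a$ it
gives $N_{V_s}g=N_{\www V_s}g$ on $S$ for all smooth $g$ supported in $S$. Take
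an open arc $S'$ with $\overline{S'}\subset S$. By mollification, every element
of $H^{\frac12}(\ppp\Omega)$ that vanishes outside $\overline{S'}$ is a limit
of such $g$. Theorem A(ii) gives $V_s=\www V_s$, and we conclude as before.
\end{proof}

\begin{rem}\label{dim1}
For $d=1$ uniqueness fails even under the hypotheses of \cite{LIY}, because of
the classical Liouville transformation. Let $\Omega=(0,1)$, $\ell=1$, $p_1=1$
and $p=-K$. Let $\phi\ne\mathrm{id}$ be a smooth diffeomorphism of $[0,1]$ that
equals the identity near both endpoints, and set $\omega=(\phi')^{-1/2}$. Since
$2\omega'\phi'+\omega\phi''=0$, the function $\omega(x)u(\phi(x),t)$ solves
(\ref{ibvp}) with the coefficients
$$
q_1=(\phi')^2\not\equiv1,\qquad q=-K(\phi')^2-\omega''/\omega.
$$
It coincides with $u$ near both endpoints, so the two Dirichlet-to-Neumann maps
are equal. Moreover $q\le0$ if $K$ is large.
\end{rem}

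\end{document}
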